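\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bGa}{\boldsymbol\Gamma}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\bary}{bar}

\title{Fiber bundles over nilmanifolds via barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of J.~Wang. A closed $n$-manifold with bounded diameter, $\sec\ge-1$ and almost nonnegative Ricci curvature has a cover of degree at most $C(n)$ that fibers over a nilmanifold, and the fibers have finite fundamental group. When its fundamental group has no torsion, the manifold itself fibers over an infranilmanifold, and the fibers are simply connected. The same proof gives the $\RCD$ version of the theorem.

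The bundle map is a barycenter of distance coordinates, taken in the Malcev completion. The argument needs neither approximate groups nor almost splitting maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns fibrations of compact spaces with almost nonnegative Ricci curvature.

If a closed manifold has $\operatorname{Ric}\ge0$, then some finite cover fibers over a torus, by the splitting theorem of Cheeger and Gromoll \cite{CG}. When the curvature is only almost nonnegative, nilmanifolds take the place of tori. For fundamental groups this is the Margulis lemma of Kapovitch and Wilking \cite{KW}, which was extended to $\RCD$ spaces in \cite{DSZZ}. The fibration proposed in \cite{FY} can fail under a Ricci bound alone \cite{Anderson}. Kapovitch, Petrunin and Tuschmann \cite{KPT} obtained it for almost nonnegative sectional curvature. Under the weaker hypotheses below, Huang, Huang, Wang and Zhu \cite{HHWZ} found a fibration over the torus of dimension $b_1$, and Wang then proved the following.

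\begin{theorem}[{\cite[Theorem~1.1]{W}}]\label{thm:smooth}
There are positive constants $C(n)$ and $\epsilon(n,D)$ such that every closed Riemannian $n$-manifold $M$ with
\[
\diam M\le D,\qquad \sec_M\ge-1,\qquad \operatorname{Ric}_M\ge-\epsilon(n,D)
\]
has the following properties.
\begin{enumerate}
\item Some cover of $M$ of degree at most $C(n)$ is a smooth fiber bundle over a nilmanifold, and its fibers have finite fundamental group.
\item If $\pi_1(M)$ has no torsion, then $M$ is a smooth fiber bundle over an infranilmanifold, and its fibers are simply connected.
\end{enumerate}
In both cases the dimension of the base is the Hirsch rank of $\pi_1(M)$.
\end{theorem}

Wang also proved a nonsmooth version. A point $x$ is \emph{$(n,\delta)$-regular} if $d_{\mathrm{GH}}(B_s(x),B_s(0^n))<\delta s$ for all sufficiently small $s>0$, where $0^n$ is the origin of $\R^n$.

\begin{thmA}[{\cite[Theorem~A]{W}}]
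For $N\in[1,\infty)$ and $D>0$ there are positive constants $\delta(N)$, $C(N)$ and $\epsilon(N,D)$ such that the following holds. Let $X$ be an $\RCD(-\epsilon(N,D),N)$ space of rectifiable dimension $n$ and diameter at most $D$. Assume that $X$ has curvature $\ge-1$ in the sense of Alexandrov and that all its points are $(n,\delta(N))$-regular. Then the conclusions of Theorem~\ref{thm:smooth} hold for $X$, with $C(N)$ in place of $C(n)$ and with topological fiber bundles in place of smooth ones.
\end{thmA}

We give a simpler proof of both statements. Theorems~B and~C of \cite{W}, on singular fibrations and collapsing structures, are separate results and are not treated here.

The general plan is that of \cite{W}. Along a contradicting sequence, the Margulis lemma gives nilpotent subgroups $\Gamma_i\le\pi_1(X_i)$ of bounded index. The universal covers $\tX_i$ converge to $\R^m\times Z$ with $Z$ compact, and one looks for equivariant submersions from $\tX_i$ to the Malcev completions $L_i$ of $\Gamma_i$. In \cite{W}, the geometry of $L_i$ comes from the structure theory of approximate groups \cite{BGT,Zamora}, which is extended there to large scales. The map comes from gluing and averaging almost splitting maps, and its nondegeneracy from the transformation theorem of \cite{HH}. We replace these by three elementary steps.

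\begin{enumerate}
\item Among the logarithms of the short elements of $\Gamma_i$, choose a basis of maximal determinant. Many powers of a commutator of short elements are still short, so its logarithm is small in this basis. Hence the Lie bracket of $L_i$ tends to zero.
\item Lift the coordinates of $\R^m$ to distance functions on $\tX_i$. The lower curvature bound makes them almost equivariant in the Lipschitz norm.
\item Take the barycenter in $L_i$ of the translates of these coordinates. It is exactly equivariant. It is also Lipschitz close to a submersion made of distance functions, and so is a submersion.
\end{enumerate}

Several of the devices are borrowed. A basis of maximal determinant is an Auerbach basis, and convex bodies in the Lie algebra are used to study balls in nilpotent groups in \cite{BT,TT}. Lemma~\ref{lem:lazard} goes back to Lazard \cite{Lazard}, and the barycenter in a nilpotent group to Buser and Karcher \cite[\S8]{BK}. Lemma~\ref{lem:affine} is the usual splitting argument \cite[Lemma~3.1.2]{Dekimpe}, with bounds. Averaged distance functions are used by Yamaguchi \cite{Yamaguchi}. Lipschitz comparison with distance coordinates underlies the fibration theorems of \cite{BGP,Fujioka1,JY}, and the last step of Lemma~\ref{lem:submersion} also appears in \cite{Fujioka2}.

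Section~2 states the results we quote and proves four short lemmas. Sections~3, 4 and~5 carry out the three steps.

\section{Preliminaries}

\subsection{Geometry of RCD spaces}\label{sec:rcd}
We use two facts, both of which are also used in \cite{W}.

The first is the Margulis lemma \cite[Theorem~1.1]{DSZZ}. There are $\epsilon_0(N),C_0(N)>0$ such that, for every pointed $\RCD(-1,N)$ space $(X,p)$, the image of $\pi_1(B_{\epsilon_0}(p))\to\pi_1(X)$ has a subgroup of index at most $C_0$ with a nilpotent basis of length at most $N$. Rescaling and taking the normal core gives the form we need. If $X$ is $\RCD(-\epsilon,N)$ with $\diam X\le D$ and $\epsilon\le(\epsilon_0/2D)^2$, then $\pi_1(X)$ has a finitely generated normal nilpotent subgroup of index at most $C(N)$, whose class and Hirsch rank are at most $N$.

The second is the splitting of limits. The universal cover of an $\RCD(K,N)$ space is $\RCD(K,N)$ \cite{MW}. Pointed $\RCD(-\epsilon_i,N)$ spaces with $\epsilon_i\to0$ subconverge to an $\RCD(0,N)$ space \cite{GMS}. An $\RCD(0,N)$ space with cocompact isometry group is isometric to $\R^m\times Z$ with $Z$ compact \cite{Gigli,MW}.

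\subsection{Alexandrov spaces and submersions}
Geodesics are always minimizing, and $\Sigma_x$ is the space of directions at $x$. The following facts hold for finite-dimensional Alexandrov spaces of curvature $\ge-1$; see \cite{BGP,BBI}.

\begin{enumerate}
\item[(A1)] Angles are lower semicontinuous under convergence of nondegenerate hinges, both in a fixed space and along a Gromov--Hausdorff convergent sequence. This is immediate from Toponogov's theorem.
\item[(A2)] For $\xi_1,\dots,\xi_s\in\Sigma_x$ and $\lambda_1,\dots,\lambda_s\ge0$, we have $\sum_{a,b}\lambda_a\lambda_b\cos\angle(\xi_a,\xi_b)\ge0$. This is due to Lang and Schroeder \cite{LS}; see also \cite[Proposition~14]{Yokota}.
\item[(A3)] Points $z_a^\pm$, $1\le a\le n$, form an \emph{$(n,\varkappa)$-strainer} at $x$ if the comparison angles at $x$ exceed $\pi-\varkappa$ for the pairs $z_a^+,z_a^-$, and exceed $\pi/2-\varkappa$ for all other pairs. If the space has dimension $n$ and $\varkappa<\varkappa(n)$, then $(d(z_a^-,\cdot))_{a\le n}$ is a $2$-bi-Lipschitz homeomorphism from a neighborhood of $x$ onto an open subset of $\R^n$ \cite[Theorem~9.4]{BGP}.
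\end{enumerate}

\begin{lemma}\label{lem:lip}
In such a space, let $q_1,\dots,q_s\notin B_{2r}(p)$, let $\lambda_1,\dots,\lambda_s\ge0$, and let $\eta>0$. Suppose that at every $x\in B_{2r}(p)$ there are directions $\xi_a$ of geodesics to $q_a$ with
\[
\sum_{a,b}\lambda_a\lambda_b\cos\angle(\xi_a,\xi_b)\le\eta^2 .
\]
Then $u=\sum_a\lambda_a\,d(q_a,\cdot)$ is $\eta$-Lipschitz on $B_r(p)$.
\end{lemma}

\begin{proof}
A geodesic with endpoints in $B_r(p)$ stays in $B_{2r}(p)$. Let $\zeta$ be its forward direction at a point $x$. Apply (A2) to the $\xi_a$ together with $\zeta$, giving $\zeta$ the weight $\eta$. This yields
\[
2\eta^2+2\eta\sum_a\lambda_a\cos\angle(\xi_a,\zeta)\ge0 .
\]
By the first variation inequality, the right derivative of $u$ along the geodesic is at most $-\sum_a\lambda_a\cos\angle(\xi_a,\zeta)\le\eta$. Now integrate, and interchange the endpoints.
\end{proof}

A map of manifolds is a \emph{topological submersion} if it is a linear surjection in suitable charts near each point. A topological submersion between closed connected manifolds is a fiber bundle; see \cite{Siebenmann} and \cite[Essay~II, \S1]{KS}. For smooth submersions and smooth bundles this is Ehresmann's theorem.

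\subsection{Properties of nilpotent groups}
Let $\Gamma$ be a finitely generated nilpotent group of Hirsch rank $k$. By Malcev's theory \cite[Chapter~II]{Raghunathan}, there are a simply connected nilpotent Lie group $L$ of dimension $k$ and a homomorphism $\rho:\Gamma\to L$ whose image is a cocompact lattice and whose kernel is the finite torsion subgroup of $\Gamma$. No proper connected subgroup of $L$ contains $\rho(\Gamma)$, and every automorphism of $\Gamma$ induces a unique automorphism of $L$.

We identify $L$ with its Lie algebra through the exponential map. Then $y^j=jy$ for $j\in\mathbb Z$, and automorphisms are linear. The product $y\cdot z$ is given by the Baker--Campbell--Hausdorff (BCH) formula, truncated in degree $k$. In a basis, it is a universal polynomial in $y$, $z$ and the structure constants $c$, and it equals $y+z$ when $c=0$. We write $L=L^1\supseteq L^2\supseteq\dots\supseteq L^{k+1}=0$ for the lower central series.

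An \emph{affine map} of $L$ is an automorphism followed by a left translation. An \emph{infranilmanifold} is a compact quotient of $L$ by a free, properly discontinuous affine action of a group in which the left translations have finite index.

\begin{lemma}\label{lem:lazard}
There are iterated group commutators $W_1,\dots,W_J$ in two letters and rational numbers $r_1,\dots,r_J$, depending only on $k$, such that the Lie bracket of $L$ satisfies $[y,z]=\sum_j r_jW_j(y,z)$.
\end{lemma}

\begin{proof}
By the BCH formula, an iterated group commutator of weight $s\ge2$ equals the corresponding iterated Lie bracket plus a universal rational combination of brackets of higher weight. Brackets of weight above $k$ vanish. By downward induction on $s$, every bracket of weight $s\ge2$ is a universal rational combination of iterated group commutators.
\end{proof}

\begin{lemma}\label{lem:bar}
For every finitely supported probability measure $\mu$ on $L$, there is a unique point $y=\bary(\mu)$ with $\int y^{-1}\cdot z\,d\mu(z)=0$. The map $\bary$ commutes with affine maps of $L$. In any basis,
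\[
\bary(\mu)=P(c,M(\mu)),
\]
where $M(\mu)$ is the list of moments of $\mu$ of degree at most $k$, and $P$ is a polynomial map depending only on $k$. Moreover, $P(0,M(\mu))=\int z\,d\mu(z)$.
\end{lemma}

\begin{proof}
Put $v(y)=\int y^{-1}\cdot z\,d\mu(z)$. For $u\in L^j$, the BCH formula gives
\[
v(y\cdot u)\equiv v(y)-u\pmod{L^{j+1}}.
\]
If $y$ and $y\cdot u$ are both zeros of $v$, then $u\in L^j$ implies $u\in L^{j+1}$, so $u=0$. For existence, set $y_0=0$ and $y_j=y_{j-1}\cdot v(y_{j-1})$. Then $v(y_j)\in L^{j+1}$, so $v(y_k)=0$. Since $v(y)$ is a universal polynomial in $y$, $c$ and $M(\mu)$, the point $y_k$ is a universal polynomial in $c$ and $M(\mu)$. When $c=0$, the zero of $v$ is the mean of $\mu$. Finally, an affine map changes $y^{-1}\cdot z$ by a linear isomorphism, so it preserves the equation.
\end{proof}

\begin{lemma}\label{lem:translations}
A nilpotent group $H$ of isometries of $\R^m$ with an $R$-dense orbit, for some $R>0$, consists of translations.
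\end{lemma}

\begin{proof}
We use induction on $m$. If $H$ is nontrivial, take a central element $h\ne e$. Its displacement function is $H$-invariant, hence bounded. So $h$ is the translation by some $v\ne0$, and the linear parts of $H$ fix $v$. By induction, $H$ acts on $\R^m/\R v$ by translations. The linear parts are orthogonal, so they also fix $v^\perp$ pointwise.
\end{proof}

\section{Coordinates on the Malcev completion}

\subsection{The limit action}\label{sec:setup}
Fix $N$ and $D$. The constant $\delta(N)$ will be chosen in Lemma~\ref{lem:submersion}. Let $X_i$ be a sequence of spaces as in Theorem~A, with $\epsilon(N,D)$ replaced by $\epsilon_i\to0$. It suffices to prove the conclusions for at least one member of every such sequence. For Theorem~\ref{thm:smooth}, the $X_i$ are closed Riemannian $N$-manifolds; we call this the \emph{smooth case}.

Let $(\tX_i,p_i)$ be the universal cover, which also has curvature $\ge-1$. Let $G_i$ be its deck group, and put $|g|=d(gp_i,p_i)$ for $g\in G_i$. Let $\Gamma_i\trianglelefteq G_i$ be given by the Margulis lemma, and let $\rho_i:\Gamma_i\to L_i$ be its Malcev homomorphism. The space $\tX_i/\Gamma_i$ is connected and is covered by at most $C(N)$ closed balls of radius $D$. Its diameter is therefore at most $D':=2C(N)D$.

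Pass to a subsequence along which $n=\dim X_i$, $k=\dim L_i$ and the finite group $Q=G_i/\Gamma_i$ are constant, and
\[
(\tX_i,p_i)\xrightarrow{\mathrm{GH}}(Y,p).
\]
The Alexandrov dimension $n$ equals the rectifiable dimension, because all tangent cones of $X_i$ have dimension $n$. The isometry group of $Y$ is cocompact. Hence $Y=\R^m\times Z$ with $Z$ compact, and we may take $p=(0,z_0)$. Let $\pr:Y\to\R^m$ be the projection. If $k=0$, then $G_i$ is finite and the map to a point gives both conclusions. So we assume $k\ge1$.

To avoid further subsequences, fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. From now on, limits in $i$ are taken along $\omega$, and ``for large $i$'' means for all $i$ in some member of $\omega$. Every bounded sequence $x_i\in\tX_i$ has a limit in $Y$. For functions, $u_i\to u$ means that $u_i(x_i)\to u(x)$ whenever $x_i\to x$. We often use the following observation.
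\begin{enumerate}
\item[(U)] If $a_i(t_i)\to0$ for every choice of $t_i\in T_i$, then $\sup_{T_i}|a_i|\to0$.
\end{enumerate}

Let $\bG$ be the group of sequences $g=(g_i)$ with $g_i\in G_i$ and $|g_i|$ bounded, where two sequences are identified if they agree for large $i$. The sequences with $g_i\in\Gamma_i$ form a normal subgroup $\bGa$ of finite index, which is nilpotent of class at most $N$. The group $\bG$ acts on $Y$ by isometries. All lines in $Y$ are parallel to the Euclidean factor, so there is a homomorphism $\tau:\bG\to\operatorname{Isom}(\R^m)$ with $\pr\circ g=\tau(g)\circ\pr$.

The orbits of $\tau(\bGa)$ are $D'$-dense. By Lemma~\ref{lem:translations}, $\tau(\gamma)$ is the translation by a vector $t(\gamma)$ for each $\gamma\in\bGa$. These vectors span $\R^m$, and
\begin{equation}\label{eq:disp}
\lim|\gamma_i|\le|t(\gamma)|+\diam Z .
\end{equation}

\subsection{A basis of maximal determinant}
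Consider the finite set
\[
S_i=\{\gamma\in\Gamma_i:|\gamma|\le2D'+1+\diam Z\}.
\]
Every $\gamma\in\Gamma_i$ is a product of at most $|\gamma|+1$ elements of $S_i$. To see this, cut a geodesic from $p_i$ to $\gamma p_i$ into pieces of length less than $1$, and choose a point of $\Gamma_ip_i$ within distance $D'$ of each cut.

\begin{lemma}\label{lem:basis}
For large $i$, the set $\rho_i(S_i)$ contains a basis $\rho_i(s_{i,1}),\dots,\rho_i(s_{i,k})$ of $L_i$ in which $\rho_i(S_i)\subseteq[-1,1]^k$ and the structure constants $c_i$ tend to zero.
\end{lemma}

\begin{proof}
Let $V_i$ be the linear span of $\rho_i(S_i)$. Among the bases of $V_i$ contained in $\rho_i(S_i)$, choose one, $(\rho_i(s_{i,a}))_a$, whose determinant has maximal absolute value. By Cramer's rule, all coordinates of the points of $\rho_i(S_i)$ lie in $[-1,1]$.

Suppose that $\gamma\in\bGa$ and $t(\gamma)=0$. For each fixed $j\ge1$, \eqref{eq:disp} shows that $\gamma_i^j\in S_i$ for large $i$. Thus $\rho_i(\gamma_i)=\frac1j\rho_i(\gamma_i^j)$ lies in $V_i$ and has coordinates in $[-\frac1j,\frac1j]$. Hence its coordinates tend to zero.

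Since $t$ is a homomorphism to an abelian group, this applies to every iterated commutator $\gamma_i=W(s_{i,a},s_{i,b})$. By Lemma~\ref{lem:lazard}, the brackets $[\rho_i(s_{i,a}),\rho_i(s_{i,b})]$ lie in $V_i$ for large $i$, and their coordinates tend to zero. In particular, $V_i$ is a subalgebra, and hence a connected subgroup. It contains $\rho_i(\Gamma_i)$, so $V_i=L_i$.
\end{proof}

We use this basis to identify $L_i$ with $\R^k$. The product of $L_i$ is then a polynomial map whose coefficients converge to those of addition. If $\gamma\in\bGa$, then $\rho_i(\gamma_i)$ is a product of at most $|\gamma_i|+1$ points of $[-1,1]^k$. It is therefore bounded, and $\rho(\gamma):=\lim\rho_i(\gamma_i)$ defines a homomorphism $\rho:\bGa\to\R^k$. By \eqref{eq:disp}, we have $|\rho(\gamma)|_\infty\le|t(\gamma)|+\diam Z+1$. Apply this to $\gamma^j$, divide by $j$, and let $j\to\infty$. We obtain
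\begin{equation}\label{eq:cone}
|\rho(\gamma)|_\infty\le|t(\gamma)|\qquad(\gamma\in\bGa).
\end{equation}

\subsection{The affine action}

\begin{lemma}\label{lem:affine}
For large $i$, the action of $\Gamma_i$ on $L_i$ by left translations extends to an affine action of $G_i$ with the following property. For every $g\in\bG$, the element $g_i$ acts by $z\mapsto y_i\cdot\alpha_i(z)$, where the vectors $y_i$ and the matrices $\alpha_i\in\operatorname{Aut}(L_i)$ are bounded.
\end{lemma}

\begin{proof}
Conjugation on $\Gamma_i$ makes $G_i$ act on $L_i$ by automorphisms. Put
\[
E_i=(L_i\rtimes G_i)/\{(\rho_i(\gamma)^{-1},\gamma):\gamma\in\Gamma_i\}.
\]
Then $L_i\trianglelefteq E_i$ and $E_i/L_i=Q$. The natural map $G_i\to E_i$ restricts to $\rho_i$ on $\Gamma_i$.

For a section $\sigma:Q\to E_i$, put $\theta(a,b)=\sigma(a)\sigma(b)\sigma(ab)^{-1}\in L_i$, and let $\sigma_a$ denote conjugation by $\sigma(a)$ on $L_i$. Start with the section given by coset representatives $g_{i,a}\in G_i$ with $|g_{i,a}|\le D'$. Then $\theta(a,b)$ and the columns of the matrix $\sigma_a$ are images under $\rho_i$ of elements of bounded displacement. So they are bounded independently of $i$.

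Suppose that $\theta$ takes values in $L_i^j$. Associativity gives
\[
\theta(a,b)+\theta(ab,d)\equiv\sigma_a\theta(b,d)+\theta(a,bd)\pmod{L_i^{j+1}}.
\]
Put $u(a)=|Q|^{-1}\sum_{d\in Q}\theta(a,d)$. Averaging over $d$, we get
\[
\theta(a,b)+u(ab)\equiv\sigma_au(b)+u(a)\pmod{L_i^{j+1}}.
\]
For the new section $a\mapsto u(a)^{-1}\sigma(a)$, the function $\theta$ becomes
\[
u(a)^{-1}\cdot\sigma_a(u(b)^{-1})\cdot\theta(a,b)\cdot u(ab),
\]
which lies in $L_i^{j+1}$. The correction $u$ is bounded, and hence so are the new $\theta$ and the new $\sigma_a$.

After $k$ such steps, $\sigma$ is a homomorphism. Thus $E_i=L_i\rtimes\sigma(Q)$ acts on $L_i$, with $y\sigma(a)$ acting by $z\mapsto y\cdot\sigma_a(z)$. If $g\in\bG$, then $g_i=\gamma_ig_{i,a}$ for some $\gamma\in\bGa$ and $a\in Q$. The image of $g_i$ in $E_i$ is $y_i\sigma(a)$, where $y_i$ is the product of $\rho_i(\gamma_i)$ and $k$ bounded corrections.
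\end{proof}

Consequently, for $g\in\bG$, the elements $g_i$ act on $L_i=\R^k$ by polynomial maps whose coefficients converge to those of an affine map $\beta(g)$ of the vector space $\R^k$. The map $\beta$ is a homomorphism. For $\gamma\in\bGa$, $\beta(\gamma)$ is the translation by $\rho(\gamma)$.

\begin{lemma}\label{lem:A}
There is an affine surjection $A:\R^m\to\R^k$ such that $A\circ\tau(g)=\beta(g)\circ A$ for all $g\in\bG$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, the subgroup $\{(t(\gamma),\rho(\gamma)):\gamma\in\bGa\}$ of $\R^m\times\R^k$ lies in the closed cone $\{(x,y):|y|_\infty\le|x|\}$. So does its rational span, and hence so does its real span. The real span is therefore the graph of a linear map $A_0:\R^m\to\R^k$. This map is $\bGa$-equivariant. It is onto, because $\rho(\bGa)$ contains the standard basis.

For $g\in\bG$, the affine map $\beta(g)^{-1}\circ A_0\circ\tau(g)$ depends only on the coset of $g$ in $\bG/\bGa$. It is $\bGa$-equivariant, since $\bGa$ is normal. Its linear part thus sends $t(\gamma)$ to $\rho(\gamma)$, and so equals $A_0$. Let $A$ be the average of these finitely many maps.
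\end{proof}

\section{Distance coordinates}

\subsection{Almost Busemann functions}
For a map $u$ from $\tX_i$ to a Euclidean space, put
\[
\|u\|_r=\sup_{B_r(p_i)}|u|+\Lip\bigl(u|_{B_r(p_i)}\bigr).
\]
We write $u_i\approx u_i'$ if $\|u_i-u_i'\|_r\to0$ for every $r>0$.

\begin{defn}
Let $v\in\R^m$ be a unit vector. A sequence $b_i=\mathrm{const}_i-d(q_i,\cdot)$ is \emph{almost Busemann}, with \emph{direction} $v$ and \emph{poles} $q_i\in\tX_i$, if $d(q_i,p_i)\to\infty$ and $b_i\to\langle v,\pr\rangle+\mathrm{const}$.
\end{defn}

Such sequences exist for every $v$. Indeed, $s-d((sv,z_0),\cdot)$ converges to $\langle v,\pr\rangle$ uniformly on bounded subsets of $Y$ as $s\to\infty$. So we may take $q_i$ corresponding to $(s_iv,z_0)$, with $s_i\to\infty$ slowly. An almost Busemann sequence remains so if we compose it with an element of $\bG$, or if we move its poles by distances tending to zero.

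Let $x_i\to x=(y,z)$. Along a geodesic from $x_i$ to $q_i$, the function $b_i$ grows at unit speed. Hence these geodesics converge to the ray $s\mapsto(y+sv,z)$. Now take two almost Busemann sequences, with directions $v$ and $v'$. Let $\xi_i,\xi_i'\in\Sigma_{x_i}$ be the directions of any geodesics to their poles. Then (A1) gives
\begin{equation}\label{eq:angle}
\lim\angle(\xi_i,\xi_i')\ge\angle(v,v').
\end{equation}

\begin{lemma}\label{lem:upgrade}
Let $b_i^1,\dots,b_i^s$ be almost Busemann sequences, and let $\lambda_0,\dots,\lambda_s\in\R$. If $u_i=\lambda_0+\sum_a\lambda_ab_i^a$ converges to $0$, then $u_i\approx0$.
\end{lemma}

\begin{proof}
By (U), $u_i\to0$ uniformly on $B_r(p_i)$. The directions satisfy $\sum_a\lambda_av_a=0$. We show that this relation alone forces the Lipschitz constants on $B_r(p_i)$ to tend to zero.

First let $\lambda_1,\dots,\lambda_s\ge0$. For any $x_i\in B_{2r}(p_i)$ and any directions $\xi_i^a\in\Sigma_{x_i}$ of geodesics to the poles, (A2) and \eqref{eq:angle} give
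\[
0\le\lim\sum_{a,b}\lambda_a\lambda_b\cos\angle(\xi_i^a,\xi_i^b)\le\Bigl|\sum_a\lambda_av_a\Bigr|^2=0 .
\]
The claim follows from (U) and Lemma~\ref{lem:lip}.

In particular, the sum of two almost Busemann sequences with opposite directions has Lipschitz constants tending to zero. So in the general case we may replace each term $\lambda_ab_i^a$ with $\lambda_a<0$ by $|\lambda_a|$ times a sequence with direction $-v_a$. This reduces the general case to the first one.
\end{proof}

Fix almost Busemann sequences $b_i^1,\dots,b_i^m$ converging to the $m$ coordinates of $\pr$. In the nonsmooth case, put $\psi_i=(b_i^1,\dots,b_i^m)$.

In the smooth case, first replace each function $d(q_i,\cdot)$ by the average of $d(q,\cdot)$ over $q\in B_{1/i}(q_i)$. The average is $C^1$ by dominated convergence, since cut loci have measure zero. By Lemma~\ref{lem:upgrade} and (U), this changes $b_i^a$ by a sequence $\approx0$. A further $C^1$-small perturbation gives smooth maps $\psi_i\approx(b_i^1,\dots,b_i^m)$.

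In both cases, Lemma~\ref{lem:upgrade} applied to each coordinate gives
\begin{equation}\label{eq:equiv}
\psi_i\circ g_i\approx\tau(g)\circ\psi_i\qquad(g\in\bG).
\end{equation}

\subsection{Stability of submersions}

\begin{lemma}\label{lem:submersion}
If $\delta(N)$ is small enough, then the following holds. Let $r>0$, and let $\psi_i':B_r(p_i)\to\R^m$ satisfy $\|\psi_i'-\psi_i\|_r\to0$. Then $\psi_i'$ is a topological submersion for large $i$. In the smooth case, if $\psi_i'$ is smooth, it is a smooth submersion.
\end{lemma}

\begin{proof}
We write $\varkappa$ for errors that become arbitrarily small, uniformly in $x\in B_r(p_i)$, when $\delta$ is small in terms of $N$ alone and $i$ is large.

For $a\le m$, let $q_a^+$ be the pole of $b_i^a$, and let $q_a^-$ be the pole of a fixed almost Busemann sequence with the opposite direction. Fix $x\in B_r(p_i)$, and let $\xi_a^\pm\in\Sigma_x$ be directions of geodesics to $q_a^\pm$. By \eqref{eq:angle} and (U), for every choice of these geodesics and of the signs,
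\begin{equation}\label{eq:frame}
\angle(\xi_a^+,\xi_a^-)>\pi-\varkappa,\qquad
\angle(\xi_a^\pm,\xi_b^\pm)>\pi/2-\varkappa\quad(a\ne b).
\end{equation}

Since $x$ is $(n,\delta)$-regular, the unit ball of its tangent cone is $\delta$-close to that of $\R^n$. Hence $\Sigma_x$ is $\varkappa$-close to the round sphere $S^{n-1}$. In $S^{n-1}$, points satisfying \eqref{eq:frame} are $\varkappa$-close to the vectors of an orthonormal system and their negatives, and such a system extends to an orthonormal basis. So $m\le n$, and we can add directions $\xi_a^\pm$, $m<a\le n$, of geodesics from $x$ such that \eqref{eq:frame} holds for all $a,b\le n$.

Choose points $z_a^\pm$ in the interiors of these $2n$ geodesics, all at the same very small distance from $x$. They form an $(n,\varkappa)$-strainer at $x$. By (A3), the functions $\Phi_a=d(z_a^-,\cdot)$ form a $2$-bi-Lipschitz chart $\Phi$ on a neighborhood $U$ of $x$.

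Let $a\le m$. Geodesics do not branch, so the geodesic from $x$ to $z_a^-$ is unique. By \eqref{eq:frame} and (A1), at every point near $x$, any geodesics to $z_a^-$ and $q_a^+$ make an angle greater than $\pi-\varkappa$. By Lemma~\ref{lem:lip}, the function
\[
\Phi_a-b_i^a=d(z_a^-,\cdot)+d(q_a^+,\cdot)+\mathrm{const}
\]
is $\varkappa$-Lipschitz near $x$. After shrinking $U$, the map
\[
\Psi=(\psi_i',\Phi_{m+1},\dots,\Phi_n):U\to\R^n
\]
therefore differs from $\Phi$ by a $\varkappa$-Lipschitz map. Choose $\delta(N)$ so that (A3) applies and this last $\varkappa$ is at most $1/4$ for large $i$. Then
\[
|\Psi(y)-\Psi(y')|\ge\tfrac14\,d(y,y')\qquad(y,y'\in U).
\]
By invariance of domain, $\Psi$ is a chart. In this chart, $\psi_i'$ is the projection onto the first $m$ coordinates. In the smooth case $\Psi$ is smooth near $x$, and the same inequality shows that $d\Psi_x$ is invertible.
\end{proof}

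\section{Construction of fiber bundles}

\subsection{An equivariant submersion}

\begin{theorem}\label{thm:equivariant}
For large $i$, there is a $G_i$-equivariant topological submersion $F_i:\tX_i\to L_i$, where $G_i$ acts on $L_i$ as in Lemma~\ref{lem:affine}. In the smooth case, $F_i$ is a smooth submersion.
\end{theorem}

\begin{proof}
Choose a $1$-Lipschitz function $\phi_i:\tX_i\to[0,1]$ that equals $1$ on $\overline B_{D+1}(p_i)$ and vanishes outside $B_{D+3}(p_i)$. In the smooth case, take it smooth. For $g\in G_i$, put
\[
w_g(x)=\frac{\phi_i(g^{-1}x)}{\sum_{h\in G_i}\phi_i(h^{-1}x)},\qquad
f_g(x)=g\bigl(A\psi_i(g^{-1}x)\bigr)\in L_i,
\]
and define
\[
F_i(x)=\bary(\mu_x),\qquad \mu_x=\sum_{g\in G_i}w_g(x)\,\delta_{f_g(x)} .
\]
The sums are locally finite, so $F_i$ is continuous, and it is smooth in the smooth case. We have $w_{hg}(hx)=w_g(x)$ and $f_{hg}(hx)=hf_g(x)$. Since $\bary$ commutes with affine maps, $F_i$ is equivariant. Every orbit meets $B=B_{D+1}(p_i)$, so it remains to show that $F_i$ is a submersion on $B$. Write $\|\cdot\|=\|\cdot\|_{D+1}$. We will show that
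\begin{equation}\label{eq:main}
\|F_i-A\psi_i\|\to0 .
\end{equation}

We first estimate the weights. On $B$, only the elements of $T_i=\{g\in G_i:|g|\le2D+4\}$ contribute. Let $\nu_i=\#\{h\in G_i:|h|\le1\}$. Every point is within distance $D$ of $G_ip_i$, so the denominator of $w_g$ is at least $\nu_i$. The ball $\overline B_{2D+4}(p_i)$ can be covered by $C_1$ sets of diameter at most $1$, with $C_1$ independent of $i$. Each of these sets contains $gp_i$ for at most $\nu_i$ elements $g$. Thus $\#T_i\le C_1\nu_i$, and for $x,x'\in B$,
\[
\sum_g|w_g(x)-w_g(x')|\le\frac2{\nu_i}\sum_{g\in T_i}|\phi_i(g^{-1}x)-\phi_i(g^{-1}x')|\le2C_1\,d(x,x').
\]
It follows that every family of maps $u_g$ satisfies
\begin{equation}\label{eq:weights}
\Bigl\|\sum_gw_gu_g\Bigr\|\le(2C_1+2)\max_{g\in T_i}\|u_g\| .
\end{equation}

The norm $\|\cdot\|$ is submultiplicative on real functions. This has the following consequence.
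\begin{enumerate}
\item[(P)] If $\|u_i\|$ is bounded, and $R_i$ are polynomial maps of bounded degree whose coefficients converge to those of $R$, then $\|R_i(u_i)-R(u_i)\|\to0$.
\end{enumerate}
Let $g\in\bG$. By (P), \eqref{eq:equiv} and Lemma~\ref{lem:A}, the following hold up to errors that tend to zero in the norm $\|\cdot\|$:
\[
f_{g_i}\ \approx\ \beta(g)\circ A\circ\psi_i\circ g_i^{-1}\ \approx\ \beta(g)\circ A\circ\tau(g)^{-1}\circ\psi_i\ =\ A\psi_i .
\]
By (U), we get $\max_{g\in T_i}\|f_g-A\psi_i\|\to0$. Now \eqref{eq:weights} shows that
\[
\Bigl\|\sum_gw_gf_g-A\psi_i\Bigr\|\to0 .
\]
It also shows that the moments $M_i(x)=M(\mu_x)$ have bounded norm $\|M_i\|$. By Lemma~\ref{lem:bar}, we have $F_i=P(c_i,M_i)$ and $\sum_gw_gf_g=P(0,M_i)$. Since $c_i\to0$, (P) gives $\|F_i-\sum_gw_gf_g\|\to0$. This proves \eqref{eq:main}.

Finally, complete $A$ to an affine isomorphism $\hat A=(A,A'):\R^m\to\R^k\times\R^{m-k}$, and put $\psi_i'=\hat A^{-1}(F_i,A'\psi_i)$. Then $\|\psi_i'-\psi_i\|\to0$. By Lemma~\ref{lem:submersion}, $\psi_i'$ is a submersion on $B$ for large $i$. Hence so is $F_i=A\psi_i'$.
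\end{proof}

\subsection{Fiber bundles over nilmanifolds and infranilmanifolds}

\begin{proof}[Proof of Theorem~\ref{thm:smooth} and Theorem~A]
Take a sequence as in Section~\ref{sec:setup}, and let $i$ be large. The map $F_i$ descends to a submersion
\[
\tX_i/\Gamma_i\longrightarrow\rho_i(\Gamma_i)\backslash L_i
\]
between closed connected manifolds. It is therefore a fiber bundle, and a smooth one in the smooth case. The total space covers $X_i$ with degree at most $C(N)$. The base is a nilmanifold of dimension $k$, which is the Hirsch rank of $G_i$. By equivariance, the induced map on fundamental groups is the surjection $\Gamma_i\to\rho_i(\Gamma_i)$. The base is aspherical, so the homotopy exact sequence shows that the fibers are connected, with fundamental group $\ker\rho_i$. This group is finite, which proves (1).

Now let $G_i$ be torsion-free. Then $\rho_i$ is injective, so $\Gamma_i$ acts on $L_i$ freely, properly discontinuously and cocompactly. Since $\Gamma_i$ has finite index, the action of $G_i$ is also properly discontinuous. Its stabilizers are finite, hence trivial. Thus $G_i\backslash L_i$ is an infranilmanifold of dimension $k$, and $F_i$ descends to a fiber bundle $X_i\to G_i\backslash L_i$. This map is an isomorphism on fundamental groups, and the base is aspherical. So the fibers are connected and simply connected, which proves (2).
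\end{proof}

\begin{remark}
Section~3 does not use the lower Alexandrov curvature bound in its estimates. That bound enters through Lemmas~\ref{lem:upgrade} and~\ref{lem:submersion}. The regularity hypothesis enters only through Lemma~\ref{lem:submersion}.
\end{remark}

\end{document}
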